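\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Gaps in Kazhdan--Lusztig polynomials]{Bounded gaps between the powers of $q$ in a Kazhdan--Lusztig polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound every run of vanishing coefficients in every Kazhdan--Lusztig polynomial of a classical or affine Weyl group. In Types $A_r$, $B_r$ and $D_r$, consecutive exponents of $P_{y,w}(q)$ differ by at most $r-2$, $2r-4$ and $2r-5$; the first two bounds are optimal. In an affine Weyl group they differ by at most an explicit constant depending only on the group. The Billey--Postnikov conjecture, proved by Gaetz and Gao, concerned the first nonconstant term of $P_{e,w}(q)$ in finite simply-laced type.
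\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $W$ be a finite or affine Weyl group, with length function $\ell$ and Bruhat order $\leq$. Each $w\in W$ indexes a Schubert variety $X_w$ in the associated flag variety, and the \emph{Kazhdan--Lusztig polynomials} $P_{y,w}(q)$ of \cite{KL79} record the singularities of $X_w$.

\begin{theorem}[Kazhdan and Lusztig \cite{KL80}]
\label{thm:IH}
For $y\leq w$, the coefficient of $q^i$ in $P_{y,w}(q)$ is the dimension of the local intersection cohomology of $X_w$ in degree $2i$ at the point indexed by $y$.
\end{theorem}

In which degrees can this cohomology vanish? If the group is allowed to vary, there is no restriction: Polo \cite{Polo} showed that each polynomial in $\N[q]$ with constant term $1$ is a Kazhdan--Lusztig polynomial of some symmetric group. Within a fixed group, Billey and Postnikov \cite{BP} predicted a restriction on the least positive exponent $h(w)$ of $P_{e,w}$. They conjectured that in finite simply-laced type it is at most the rank, although the degree of $P_{e,w}$ can be quadratic in the rank. This is now known in a sharper form.

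\begin{theorem}[Gaetz and Gao \cite{GG}]
\label{thm:GG}
If $W$ is a finite simply-laced Weyl group of rank $r$ and $P_{e,w}\neq 1$, then $h(w)\leq r-2$.
\end{theorem}

By Bj\"orner and Ekedahl \cite{BE}, $h(w)$ is also the first degree in which the interval $[e,w]$ fails to be rank-symmetric. From this point of view it has been studied for affine Grassmannians by Billey and Mitchell \cite{BM} and for a family of infinite Coxeter groups by Richmond and Slofstra \cite{RS}. In Type $B_r$, Burrull, Li, Zeng and Zhang \cite{BLZZ} recently constructed elements with $P_{e,w}=1+q^h$ for each $1\leq h\leq 2r-4$.

All of these results concern the first nonconstant term, and say nothing about the coefficients which come after it. Here we treat all the terms, and all pairs $y\leq w$. Call $i$ an \emph{exponent} of a polynomial $f$ if the coefficient of $q^i$ in $f$ is nonzero, and define
\begin{align*}
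 g(f)&\coloneqq\max\{k-i \mid i<k \text{ are consecutive exponents of } f\},\\
 g(W)&\coloneqq\sup_{y\leq w} g(P_{y,w}),
\end{align*}
where $g(f)=0$ if $f$ has fewer than two exponents. Thus $f$ has no internal zeros exactly when $g(f)\leq 1$, and $h(w)\leq g(P_{e,w})$ whenever $P_{e,w}\neq1$.

Our first main theorem shows that in Type $A$ the bound of Theorem~\ref{thm:GG} governs every gap, and gives linear bounds in the other classical types.

\begin{theorem}
\label{thm:classical}
Let $W$ be a classical Weyl group of rank $r$. Then
\begin{enumerate}
\item[(a)] $g(W)=r-2$ in Type $A_r$, for $r\geq2$;
\item[(b)] $g(W)=2r-4$ in Types $B_r$ and $C_r$, for $r\geq 2$;
\item[(c)] $g(W)\leq 2r-5$ in Type $D_r$, for $r\geq 3$.
\end{enumerate}
\end{theorem}

The lower bounds in (a) and (b) come from the examples of \cite{GG} and \cite{BLZZ}; the content of the theorem is in the upper bounds. In an affine Weyl group of rank at least three the degrees of the $P_{y,w}$ are unbounded, so it is not clear that $g(W)$ is even finite. Our second main theorem says that it is.

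\begin{theorem}
\label{thm:affine}
Let $W$ be the affine Weyl group of an irreducible root system of rank $r$ and Coxeter number $\kappa$. Then $g(W)\leq 3r\kappa^2$.
\end{theorem}

A polynomial $f\in\N[q]$ with constant term $1$ has degree at most $g(f)\,(f(1)-1)$. Hence the freedom in Polo's theorem disappears once the group is fixed, even when the group is infinite.

\begin{cor}
In $\Sym_n$, $n\geq3$, we have $\deg P_{y,w}\leq (n-3)(P_{y,w}(1)-1)$. In a fixed affine Weyl group, for each $m$, only finitely many distinct polynomials $P_{y,w}$ satisfy $P_{y,w}(1)\leq m$.
\end{cor}

For permutations there is also a bound which depends on $w$ and not on the rank.

\begin{theorem}
\label{thm:band}
Let $\beta\geq1$, and let $w\in\Sym_n$ satisfy $w(j)\geq j-\beta$ for all $j$. Then $g(P_{y,w})\leq\beta-1$ for every $y\leq w$.
\end{theorem}

The proofs use no pattern avoidance and no computer calculation. In finite type we combine the self-duality of the Kazhdan--Lusztig basis with the positivity of its restriction to a parabolic coset, due to Braden \cite{Braden} and Grojnowski--Haiman \cite{GH}. That positivity underlies the inequalities of Billey--Braden \cite{BBr} and the recursions of \cite{BBDVW,GW}, to which our Proposition~\ref{prop:identity} is closely related. In affine type we move a gap, at a bounded cost, to the affine Grassmannian, and study it there using Brylinski's filtration \cite{Bry}.

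\begin{remark}
We do not know the exact value of $g(W)$ in Type $D$. Part (c) does not imply Theorem~\ref{thm:GG} in that type, and for the finitely many exceptional Weyl groups our method gives only the weak bound of Corollary~\ref{cor:general}. We have not tried to optimize the constant in Theorem~\ref{thm:affine}. Whether $g(W)$ is finite for every Coxeter group of finite rank is left open.
\end{remark}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Parabolic decompositions}
We follow \cite{BB}. Let $S$ be the set of simple reflections of $W$, and write $D_L(x)$ and $D_R(x)$ for the left and right descent sets of $x$. For $J\subset S$, each $x\in W$ factors uniquely as $x=x^Jx_J$, where $x_J$ lies in the subgroup $W_J$ generated by $J$ and $x^J$ lies in the set $W^J$ of elements with no right descent in $J$. Lengths add in this factorization, and $x\mapsto x^J$ preserves Bruhat order. If $W_J$ is finite, $w_0(J)$ denotes its longest element.

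For $b\in W^J$ and $s\in S$, either $sb\in W^J$, or $sb=bt$ for some $t\in J$. We also use the lifting property in the form
\begin{equation}
\label{eq:lifting}
x\leq x'<sx' \quad\Longrightarrow\quad x\leq sx' \text{ and } sx\leq sx'.
\end{equation}

\subsection{Kazhdan--Lusztig polynomials}
The Hecke algebra $\HH$ has a $\Z[q^{\pm1}]$-basis $\{T_x\}_{x\in W}$, with $T_xT_{x'}=T_{xx'}$ when lengths add and $T_s^2=(q-1)T_s+q$ for $s\in S$. Its bar involution is the ring automorphism with $\overline q=q^{-1}$ and $\overline{T_s}=T_s^{-1}$. It preserves the subalgebra $\HH_J$ spanned by the $T_v$ with $v\in W_J$. Set
\[
C_w\coloneqq\sum_{y\leq w}P_{y,w}(q)\,T_y,\qquad\text{so that}\qquad \overline{C_w}=q^{-\ell(w)}C_w .
\]
We put $P_{y,w}=0$ if $y\not\leq w$. For $y<w$, let $\mu(y,w)$ be the coefficient of $q^{(\ell(w)-\ell(y)-1)/2}$ in $P_{y,w}$, and put $\mu(y,w)=0$ otherwise.

\begin{prop}[Kazhdan and Lusztig \cite{KL79}]
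\label{prop:basic}
Let $y\leq w$ and $s\in S$.
\begin{enumerate}
\item $P_{y,w}(0)=1$ and $P_{w,w}=1$. If $y<w$, then $2\deg P_{y,w}<\ell(w)-\ell(y)$.
\item $P_{y,w}=P_{y^{-1},w^{-1}}$. If $s\in D_R(w)$, then $P_{y,w}=P_{ys,w}$.
\item If $ws>w$, then
\[
C_wC_s=C_{ws}+\sum_{x:\ xs<x}\mu(x,w)\,q^{(\ell(w)+1-\ell(x))/2}\,C_x .
\]
\item If $C_x$ occurs in $C_wC_u$, then $D_L(w)\subset D_L(x)$ and $D_R(u)\subset D_R(x)$.
\item If $W_K$ is finite, then $C_{w_0(K)}=\sum_{v\in W_K}T_v$, and $T_vC_{w_0(K)}=q^{\ell(v)}C_{w_0(K)}$ for $v\in W_K$.
\end{enumerate}
\end{prop}

Write $f\preceq f'$ if $f'-f$ has nonnegative coefficients.

\begin{theorem}[See \cite{EW} for (1), and \cite{Irving,BMac,Plaza} for (2)]
\label{thm:positivity}
In any Coxeter group:
\begin{enumerate}
\item $P_{y,w}\in\N[q]$, and $C_wC_u$ is an $\N[q^{\pm1}]$-combination of the $C_x$;
\item \textup{(monotonicity)} if $y\leq z$, then $P_{z,w}\preceq P_{y,w}$.
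\end{enumerate}
\end{theorem}

Suppose that $s,t\in S$ and $st$ has order $3$. If exactly one of $s,t$ is a right descent of $x$, then exactly one of the elements $xs,xt$ has this same property. That element is denoted $x^*$.

\begin{theorem}[Theorem 4.2 of \cite{KL79}]
\label{thm:star}
If $z^*$ and $w^*$ are defined and $z^{-1}w\notin\langle s,t\rangle$, then $\mu(z,w)=\mu(z^*,w^*)$.
\end{theorem}

\subsection{Restriction to a parabolic coset}

\begin{theorem}[Braden \cite{Braden}; Grojnowski and Haiman \cite{GH}]
\label{thm:restriction}
Let $W$ be a finite Weyl group, $J\subset S$, $w\in W$ and $b\in W^J$. There are polynomials $\gamma_{b,u}\in\N[q]$, for $u\in W_J$, such that
\begin{equation}
\label{eq:restriction}
P_{bv,w}=\sum_{u\in W_J}\gamma_{b,u}\,P_{v,u}\qquad\text{for all } v\in W_J .
\end{equation}
\end{theorem}

We recall how this follows from \cite{Braden}. The fiber of $G/B\to G/P_J$ over $bP_J$ is the flag variety of a Levi subgroup with Weyl group $W_J$, and it meets the cell of $bv$ in the cell of $v$. A one-parameter subgroup fixes this fiber pointwise and contracts an open neighborhood onto it. Hyperbolic localization to the fiber is therefore ordinary restriction. By Braden's theorem, the restriction of the intersection cohomology complex of $X_w$ is a direct sum of shifted intersection cohomology complexes. These are constant along cells, so they are the complexes of Schubert varieties of the fiber. Taking stalks and applying Theorem~\ref{thm:IH} gives \eqref{eq:restriction}.

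\subsection{Conventions for classical groups}
\label{sec:classical-conventions}
We realize the groups of Types $A_{n-1}$, $B_n$ and $D_n$ as the permutations, the signed permutations and the even signed permutations of $\{1,\ldots,n\}$. Types $B_n$ and $C_n$ have the same Coxeter system. For $1\leq j\leq n-1$, right multiplication by $s_j$ exchanges the entries in positions $j$ and $j+1$, and $s_j\in D_R(x)$ if and only if $x(j)>x(j+1)$.

Take $J=S\setminus\{s_{n-1}\}$, with $n\geq4$ in Type $D$. Then $W_J$ is the group of the same type on $n-1$ letters, and
\begin{equation}
\label{eq:coset-length}
\ell(x^J)=\begin{cases} n-x(n) & \text{if } x(n)>0,\\ N-(n-|x(n)|) & \text{if } x(n)<0,\end{cases}
\end{equation}
where $N=2n-1$ in Type $B_n$ and $N=2n-2$ in Type $D_n$.

\subsection{Conventions for affine groups}
\label{sec:affine-conventions}
Let $\Phi$ be an irreducible root system of rank $r$ and Coxeter number $\kappa$, with coroot lattice $Q^\vee$. We have $|\Phi|=r\kappa$, and the highest roots of $\Phi$ and of $\Phi^\vee$ have height $\kappa-1$. The affine Weyl group is $W=W_J\ltimes Q^\vee$, where $J\subset S$ generates the finite Weyl group. It acts simply transitively on the alcoves cut out by the hyperplanes $\{\alpha=m\}$, for $\alpha\in\Phi$ and $m\in\Z$. If $A$ is the fundamental alcove, then $\ell(x)$ counts the hyperplanes separating $A$ from $xA$.

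The double cosets $W_J\backslash W/W_J$ are indexed by the dominant $\lambda\in Q^\vee$; let $n_\lambda$ be the longest element of the double coset indexed by $\lambda$. Let $\mathfrak g$ be the simple Lie algebra with root system $\Phi^\vee$, and let $E\in\mathfrak g$ be a sum of nonzero simple root vectors, one for each simple root. For the $\nu$-weight space $V_\lambda(\nu)$ of the irreducible module of highest weight $\lambda$, the \emph{Brylinski filtration} is
\[
F_p\coloneqq V_\lambda(\nu)\cap\ker E^{p+1},\qquad p\geq-1 .
\]

\begin{theorem}[Lusztig \cite{Lusztig}, Kato \cite{Kato}; Brylinski \cite{Bry}, Joseph, Letzter and Zelikson \cite{JLZ}]
\label{thm:brylinski}
For dominant $\lambda,\nu\in Q^\vee$ with $n_\nu\leq n_\lambda$,
\[
P_{n_\nu,n_\lambda}(q)=q^{\hgt(\lambda-\nu)}\sum_{p\geq0}\dim(F_p/F_{p-1})\,q^{-p}.
\]
\end{theorem}

\section{Upper bounds in finite type}
\label{sec:finite}

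Throughout this section $W$ is a finite Weyl group.

\subsection{Proof strategy}
Given a gap in $P_{y,w}$, we first raise $y$ to a maximal element $z$ at which some term above the gap survives. We then expand $P_{z,w}$ as in \eqref{eq:restriction}. If the gap is longer than any gap in $W_J$, no summand can straddle it, so the first term after the gap is the beginning of a new summand. Self-duality reflects that term to an even higher degree. On the other hand, we will show that the reflected term can lie at most $\ell(w^J)-\ell(z^J)$ degrees above the bottom of the gap. In the classical groups this quantity is linear in the rank. Descents and Theorem~\ref{thm:star} then supply the exact constants.

\subsection{Self-duality along a coset}
Fix $J\subset S$. The $T_b$ with $b\in W^J$ form a basis of $\HH$ as a right $\HH_J$-module. So for $b,c\in W^J$ we may define $\rho_{b,c}\in\HH_J$ by
\begin{equation}
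\label{eq:rho}
\overline{T_c}=\sum_{b\in W^J}q^{-\ell(b)}\,T_b\,\overline{\rho_{b,c}} .
\end{equation}
These are $\HH_J$-valued versions of Deodhar's parabolic $R$-polynomials \cite{Deodhar}; compare \cite{Geck}. For $z=bv$ and $x=cv'$, with $v,v'\in W_J$, let $r_{z,x}(q)$ be the coefficient of $T_v$ in $\rho_{b,c}T_{v'}$.

\begin{lemma}
\label{lem:r}
We have $\rho_{c,c}=1$. If $r_{z,x}\neq0$, then $z\leq x$, and $r_{z,x}$ is a polynomial of degree at most $\ell(x^J)-\ell(z^J)$.
\end{lemma}

\begin{proof}
We induct on $\ell(c)$, where $c=x^J$. If $c=e$, then $\rho_{e,e}=1$ and $\rho_{b,e}=0$ for $b\neq e$, so the claims hold. Otherwise choose $s\in D_L(c)$ and put $c'=sc\in W^J$. Then $\overline{T_c}=T_s^{-1}\overline{T_{c'}}$, and for $b\in W^J$ we have
\[
T_s^{-1}T_b=\begin{cases} T_{sb} & \text{if } sb<b,\\ q^{-1}T_{sb}+(q^{-1}-1)T_b & \text{if } b<sb\in W^J,\\ T_bT_t^{-1} & \text{if } sb=bt,\ t\in J.\end{cases}
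\]
Substituting in \eqref{eq:rho} gives
\[
\rho_{b,c}=\begin{cases} \rho_{sb,c'} & \text{if } sb<b,\\ (q-1)\rho_{b,c'}+q\rho_{sb,c'} & \text{if } b<sb\in W^J,\\ T_t\,\rho_{b,c'} & \text{if } sb=bt,\ t\in J.\end{cases}
\]
The first case gives $\rho_{c,c}=\rho_{c',c'}=1$.

The product $T_tT_v$ is either $T_{tv}$ or $(q-1)T_v+qT_{tv}$, so left multiplication by $T_t$ raises the degree in $q$ by at most one. In each of the three cases, induction therefore shows that the coefficients of $\rho_{b,c}T_{v'}$ are polynomials of degree at most $\ell(c)-\ell(b)$.

Finally, in each case $r_{z,x}$ is a $\Z[q]$-combination of $r_{z,sx}$ and $r_{sz,sx}$; in the third case this uses $btv=sbv$. If $r_{z,x}\neq0$, then by induction $z\leq sx$ or $sz\leq sx$. Since $sx<x$, \eqref{eq:lifting} gives $z\leq x$.
\end{proof}

\begin{prop}
\label{prop:identity}
Let $z=bv\leq w$, with $b\in W^J$ and $v\in W_J$, and let $\gamma_{b,u}$ be as in Theorem~\ref{thm:restriction}. Then
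\begin{equation}
\label{eq:identity}
\sum_{u\in W_J}q^{\ell(w)-\ell(bu)}\gamma_{b,u}(q^{-1})\,P_{v,u}(q)\;-\;P_{z,w}(q)
=\sum_{\substack{z<x\leq w\\ x^J\neq b}}r_{z,x}(q)\,P_{x,w}(q).
\end{equation}
\end{prop}

\begin{proof}
Write $C_w=\sum_{c\in W^J}T_cK_c$, where $K_c=\sum_{v'\in W_J}P_{cv',w}T_{v'}$. By \eqref{eq:rho},
\[
q^{-\ell(w)}C_w=\overline{C_w}=\sum_{b}q^{-\ell(b)}\,T_b\sum_c\overline{\rho_{b,c}K_c}.
\]
Comparing the components at $T_b$ and applying the bar involution, we obtain
\begin{equation}
\label{eq:K}
q^{\ell(w)-\ell(b)}\,\overline{K_b}-K_b=\sum_{c\neq b}\rho_{b,c}K_c .
\end{equation}
By \eqref{eq:restriction} we have $K_b=\sum_u\gamma_{b,u}C_u$, and so $\overline{K_b}=\sum_u\gamma_{b,u}(q^{-1})\,q^{-\ell(u)}C_u$. Now take the coefficient of $T_v$ in \eqref{eq:K} and use Lemma~\ref{lem:r}.
\end{proof}

\subsection{Critical pairs}

\begin{defin}
Let $i\geq0$. A pair $(z,w)$ with $z\leq w$ is \emph{$i$-critical} if $\deg P_{z,w}>i$, while $\deg P_{x,w}\leq i$ whenever $z<x\leq w$. Its \emph{width} is $k-i$, where $k$ is the least exponent of $P_{z,w}$ greater than $i$.
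\end{defin}

\begin{lemma}
\label{lem:critical}
\begin{enumerate}
\item Suppose that $\deg P_{y,w}>i$ and that $P_{y,w}$ has no exponent strictly between $i$ and $k$. Then there is an $i$-critical pair $(z,w)$ with $z\geq y$ and width at least $k-i$.
\item If $(z,w)$ is $i$-critical, then $D_R(w)\subset D_R(z)$, and $(z^{-1},w^{-1})$ is $i$-critical of the same width.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $z$ maximal in $[y,w]$ with $\deg P_{z,w}>i$. By monotonicity, every exponent of $P_{z,w}$ is an exponent of $P_{y,w}$. Part (2) follows from Proposition~\ref{prop:basic}(2): if $ws<w$ and $zs>z$, then $P_{zs,w}=P_{z,w}$, which contradicts criticality.
\end{proof}

The next proposition is the main step.

\begin{prop}
\label{prop:main}
Let $(z,w)$ be $i$-critical of width $g$, and let $J\subset S$. Suppose that $g(P_{v,u})<g$ for all $v,u\in W_J$ with $v\leq u\leq w$. Then
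\[
g\leq\ell(w^J)-\ell(z^J)-1 .
\]
If equality holds, then $\ell(w)-\ell(z)=2(i+g)+1$.
\end{prop}

\begin{proof}
Write $z=bv$ with $b=z^J$, and put $k=i+g$ and $d=\ell(w)-\ell(z)$. Since $k>0$ is an exponent of $P_{z,w}$, we have $z<w$ and $d\geq 2k+1$.

We first show that $k$ is an exponent of $\gamma_{b,v}$. All the terms in \eqref{eq:restriction} are nonnegative. So there are $u\geq v$ in $W_J$ and an exponent $j$ of $\gamma_{b,u}$ such that $k$ is an exponent of $q^jP_{v,u}$. We have $q^jP_{v,u}\preceq P_{z,w}$, so this polynomial has no exponent strictly between $i$ and $k$. Its least exponent is $j$. Moreover $q^j\preceq\gamma_{b,u}\preceq P_{bu,w}$, so $u\leq bu\leq w$.

If $j\leq i$, then $g(P_{v,u})\geq k-i=g$, contrary to the hypothesis. Hence $j=k$. It follows that $\deg P_{bu,w}>i$. Since $bu\geq z$, criticality gives $u=v$, as claimed.

Now consider \eqref{eq:identity}. The sum on the left has nonnegative coefficients, and its term with $u=v$ is $q^d\gamma_{b,v}(q^{-1})$, which has $d-k$ as an exponent. Subtracting $P_{z,w}$ does not affect this coefficient, because $\deg P_{z,w}<d/2<d-k$. Thus $d-k$ is an exponent of the right side. By criticality and Lemma~\ref{lem:r}, every exponent of the right side is at most $i+\ell(w^J)-\ell(z^J)$. Therefore
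\[
k+1\leq d-k\leq i+\ell(w^J)-\ell(z^J).
\]
This is the required inequality, and equality in it forces $d-k=k+1$.
\end{proof}

\begin{ex}
Let $w=3412$, $z=1324$ and $J=\{s_1,s_2\}$. Then $P_{z,w}=1+q$, and $(z,w)$ is $0$-critical of width $1$. Here $K_e=C_{s_1s_2s_1}+qC_{s_2}$, so the term $q$ begins a new summand. The left side of \eqref{eq:identity} is $q+q^2-(1+q)=q^2-1$. Its degree is $2=\ell(w^J)-\ell(z^J)$, and equality holds in Proposition~\ref{prop:main}.
\end{ex}

Together with Lemma~\ref{lem:critical}(1), the proposition gives a bound in every finite Weyl group.

\begin{cor}
\label{cor:general}
For $y\leq w$ and $J\subset S$,
\[
g(P_{y,w})\leq\max\{\,g(W_J),\ \ell(w^J)-\ell(y^J)-1\,\}.
\]
\end{cor}

\subsection{Proof of Theorem~\ref{thm:classical} in Type $A$}

\begin{proof}[Proof of Theorem~\ref{thm:classical}(a)]
We show by induction on $n\geq3$ that $g(\Sym_n)\leq n-3$. All Kazhdan--Lusztig polynomials of $\Sym_3$ equal $1$, so let $n\geq4$ and suppose that the bound fails. By Lemma~\ref{lem:critical} there is a critical pair $(z,w)$ of width $g\geq n-2>g(\Sym_{n-1})$. Proposition~\ref{prop:main} and \eqref{eq:coset-length} give
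\[
n-2\leq g\leq z(n)-w(n)-1,
\]
so $z(n)=n$ and $w(n)=1$. But then $s_{n-1}$ is a right descent of $w$ and not of $z$, which contradicts Lemma~\ref{lem:critical}(2).

For $n\geq4$ the bound is attained: the permutation with one-line notation $n-1,\,n,\,n-2,\,n-3,\ldots,3,\,1,\,2$ has $h(w)=n-3$ by \cite{GG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
The condition that $w(j)\geq j-\beta$ for all $j$ is preserved when two entries forming an inversion are exchanged. It is therefore inherited by every $u\leq w$.

We induct on $n$, the case $n=1$ being trivial. If $g(P_{y,w})\geq\beta$, there is a critical pair $(z,w)$ of width $g\geq\beta$. By induction, $g(P_{v,u})\leq\beta-1$ for all $v\leq u$ in $\Sym_{n-1}$ with $u\leq w$. Proposition~\ref{prop:main} now gives $g\leq z(n)-w(n)-1\leq\beta-1$, a contradiction.
\end{proof}

\subsection{Extension to Types $B$ and $D$}
The extreme cases of Proposition~\ref{prop:main} will be excluded using the following lemma.

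\begin{lemma}
\label{lem:knuth}
Let $(z,w)$ be $i$-critical of width $g\geq2$, with $\ell(w)-\ell(z)=2(i+g)+1$. Let $s,t\in S$ with $st$ of order $3$. Suppose that, among $s$ and $t$, the only right descent of $z$ and of $w$ is $t$, and the only right descent of $zs$ and of $wt$ is $s$. Then there is an $i$-critical pair $(z',wt)$ with $z'\geq zs$ and width at least $g-1$.
\end{lemma}

\begin{proof}
Put $k=i+g$. The hypotheses say that $\mu(z,w)\neq0$, $z^*=zs$ and $w^*=wt$. Since $\ell(w)-\ell(z)\geq5$, we have $z^{-1}w\notin\langle s,t\rangle$, so $\mu(zs,wt)\neq0$ by Theorem~\ref{thm:star}. As $\ell(wt)-\ell(zs)=2k-1$, this means that $\deg P_{zs,wt}=k-1>i$.

By Proposition~\ref{prop:basic}(3), the term $qC_{wt}$ occurs in $C_wC_s$. Taking coefficients of $T_{zs}$ gives
\[
qP_{zs,wt}\preceq P_{z,w}+qP_{zs,w}.
\]
By criticality, the right side has no exponent strictly between $i+1$ and $k$. So $P_{zs,wt}$ has no exponent strictly between $i$ and $k-1$, and Lemma~\ref{lem:critical}(1) applies.
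\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}(b) and (c)]
With $J$ and $N$ as in Section~\ref{sec:classical-conventions}, both upper bounds read $g(W)\leq N-3$. This holds in Type $B_2$, where all Kazhdan--Lusztig polynomials equal $1$, and in Type $D_3=A_3$ by part (a). So let $n\geq3$ in Type $B$ or $n\geq4$ in Type $D$, and assume inductively that $g(W_J)\leq N-5$.

Suppose that there is an $i$-critical pair $(z,w)$ of width $g\geq N-2$. By Proposition~\ref{prop:main} we have $\ell(w^J)-\ell(z^J)\geq N-1$. The case $z(n)=n$, $w(n)=-n$ is impossible, because $s_{n-1}$ would be a right descent of $w$ and not of $z$. By \eqref{eq:coset-length}, it follows that
\begin{equation}
\label{eq:two-cases}
(z(n),w(n))=(n-1,\,-n)\qquad\text{or}\qquad(z(n),w(n))=(n,\,-(n-1)).
\end{equation}
Thus equality holds in Proposition~\ref{prop:main}: we have $g=N-2\geq2$ and $\ell(w)-\ell(z)=2(i+g)+1$. In each case we find $s$ and $t$ as in Lemma~\ref{lem:knuth} with
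\begin{equation}
\label{eq:goal}
\ell((wt)^J)-\ell((zs)^J)\leq N-3 .
\end{equation}

Case 1: $z(n)=n-1$ and $w(n)=-n$. The pair $(z^{-1},w^{-1})$ also satisfies \eqref{eq:two-cases}, and $w^{-1}(n)=-n$. Hence $z^{-1}(n)=n-1$, that is, $z(n-1)=n$. So $s_{n-2}$ is not a right descent of $z$, and therefore not of $w$. The last three entries are
\[
z=[\ldots,a,\ n,\ n-1],\qquad w=[\ldots,b,\ c,\ -n],
\]
with $a<n-1$ and $-n<b<c$. Take $s=s_{n-2}$ and $t=s_{n-1}$. Then
\[
zs=[\ldots,n,\ a,\ n-1],\qquad wt=[\ldots,b,\ -n,\ c],
\]
so the descent conditions of Lemma~\ref{lem:knuth} hold. We have $\ell((zs)^J)=1$. Since $c\geq-(n-2)$, we also have $\ell((wt)^J)\leq N-2$. This gives \eqref{eq:goal}.

Case 2: $z(n)=n$ and $w(n)=-(n-1)$. Now $s_{n-1}$ is not a right descent of $z$, and therefore not of $w$, so $w(n-1)=-n$. Then $s_{n-2}$ is a right descent of $w$, and therefore of $z$. The last three entries are
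\[
z=[\ldots,a,\ b,\ n],\qquad w=[\ldots,c,\ -n,\ -(n-1)],
\]
with $b<a<n$ and $c>-(n-1)$. Take $s=s_{n-1}$ and $t=s_{n-2}$. Then
\[
zs=[\ldots,a,\ n,\ b],\qquad wt=[\ldots,-n,\ c,\ -(n-1)],
\]
so the descent conditions again hold. We have $\ell((wt)^J)=N-1$. Since $b\leq n-2$, we also have $\ell((zs)^J)\geq2$. This gives \eqref{eq:goal}.

In either case Lemma~\ref{lem:knuth} produces a critical pair $(z',wt)$, with $z'\geq zs$, of width at least $N-3>g(W_J)$. By Proposition~\ref{prop:main} and \eqref{eq:goal}, its width is at most $N-4$. This contradiction proves the upper bounds.

Finally, for $n\geq3$ the group of Type $B_n$ contains an element with $P_{e,w}=1+q^{2n-4}$ by \cite{BLZZ}, so the bound in (b) is attained.
\end{proof}

\section{A uniform bound in affine type}
\label{sec:affine}

In an affine Weyl group the quantity $\ell(w^J)-\ell(z^J)$ is unbounded, so a different argument is needed. We first show that a gap survives, with a controlled loss, when $w$ is given additional descents. We then bound the gaps of the polynomials in Theorem~\ref{thm:brylinski}.

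\subsection{Moving a gap}
The following lemma holds in any Coxeter group.

\begin{lemma}
\label{lem:transfer}
Let $K\subset S$ with $W_K$ finite, and put $w_0=w_0(K)$ and $M=\ell(w_0)$. Suppose that $y\in W^K$ and $g(P_{y,w})>M$. Then there is $x\in W$ with $K\subset D_R(x)$ and $D_L(w)\subset D_L(x)$ such that
\[
g(P_{yw_0,x})\geq g(P_{y,w})-M .
\]
\end{lemma}

\begin{proof}
Let $i<k$ be consecutive exponents of $P_{y,w}$ with $k-i=g(P_{y,w})$. Write $C_wC_{w_0}=\sum_xa_xC_x$, where $a_x\in\N[q^{\pm1}]$. By Proposition~\ref{prop:basic}(4), each $x$ with $a_x\neq0$ has the required descents, and in particular has the form $cw_0$ with $c\in W^K$. For $b\in W^K$, let $f_b$ be the coefficient of $T_{bw_0}$ in $C_wC_{w_0}$. By Proposition~\ref{prop:basic}(5),
\begin{equation}
\label{eq:fb}
f_b=\sum_{v\in W_K}q^{\ell(v)}P_{bv,w}=\sum_xa_xP_{bw_0,x}.
\end{equation}
Applying the bar involution to $C_wC_{w_0}$ shows that
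\begin{equation}
\label{eq:symmetry}
a_{bw_0}(q)=q^{\ell(w)-\ell(b)}\,a_{bw_0}(q^{-1}).
\end{equation}

Choose $b\in W^K$ maximal such that $b\geq y$ and $\deg P_{b,w}>i$. Let $k'$ be the least exponent of $P_{b,w}$ greater than $i$. By monotonicity $k'\geq k>i+M$, and no $P_{bv,w}$ with $v\in W_K$ has an exponent strictly between $i$ and $k'$. By the first formula in \eqref{eq:fb}, $k'$ is an exponent of $f_b$, and $f_b$ has no exponent strictly between $i+M$ and $k'$.

By the second formula, there are $x=cw_0$ with $c\geq b$, and an exponent $j$ of $a_x$, such that $k'$ is an exponent of $q^jP_{bw_0,x}$. Since $j\leq k'$ is itself an exponent of $f_b$, either $j\leq i+M$ or $j=k'$.

Suppose that $j=k'$. As $a_x\preceq f_c$, we have $\deg f_c>i+M$. Hence some $P_{cv,w}$ has degree greater than $i$, and by monotonicity so does $P_{c,w}$. The maximality of $b$ gives $c=b$. Put $d=\ell(w)-\ell(b)$, so that $d>2k'$. By \eqref{eq:symmetry}, $d-k'$ is an exponent of $a_{bw_0}$, and hence of $f_b$. Therefore
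\[
d-k'=\ell(v)+m
\]
for some $v\in W_K$ and some exponent $m$ of $P_{bv,w}$. We have $m\geq d-k'-M>k'-M>i$, and so $m\geq k'$. In particular $bv\neq w$, and the degree bound gives $2m<d-\ell(v)$. But then $\ell(v)+m<d-m\leq d-k'$, a contradiction.

Thus $j\leq i+M$. Consider $q^jP_{yw_0,x}$. It has $j$ as an exponent. It also has $k'$ as an exponent, by monotonicity, since $yw_0\leq bw_0$. Finally $q^jP_{yw_0,x}\preceq f_y$, and $f_y$ has no exponent strictly between $i+M$ and $k$. It follows that $g(P_{yw_0,x})\geq k-i-M$.
\end{proof}

From now on we use the notation of Section~\ref{sec:affine-conventions}, and set
\[
\Lambda\coloneqq\tfrac12\,r\kappa\,(2\kappa-1).
\]

\begin{lemma}
\label{lem:alcove}
For each $y\in W$ there is $u\in W$ with $\ell(yu)=\ell(y)+\ell(u)$, $J\subset D_R(u)$ and $\ell(u)\leq\Lambda$.
\end{lemma}

\begin{proof}
The roots which are positive on $yA$ form a positive system $\Psi\subset\Phi$. Let $\eta$ be the sum of their coroots. For $\alpha\in\Psi$, the number $\alpha(\eta)$ is twice the height of $\alpha$ relative to $\Psi$, so $2\leq\alpha(\eta)\leq2\kappa-2$.

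Put $\nu=y(0)+\eta\in Q^\vee$. Let $yuA$ be the alcove with vertex $\nu$ on which $\alpha>\alpha(\nu)$ for all $\alpha\in\Psi$. The closure of an alcove contains just one point of $Q^\vee$, so $yu(0)=\nu$.

For $\alpha\in\Psi$ and an alcove $A'$, write $m_\alpha(A')$ for the integer part of $\alpha$ on $A'$. Then
\[
m_\alpha(A)\leq0\leq m_\alpha(yA),\qquad \alpha(y(0))-1\leq m_\alpha(yA)\leq\alpha(y(0)),
\]
and $m_\alpha(yuA)=\alpha(\nu)$. Hence $m_\alpha(A)\leq m_\alpha(yA)<m_\alpha(yuA)$, and the last two numbers differ by at most $2\kappa-1$. Summing over the $r\kappa/2$ roots of $\Psi$ gives $\ell(yu)=\ell(y)+\ell(u)$ and $\ell(u)\leq\Lambda$.

Each hyperplane $\{\alpha=\alpha(\nu)\}$ separates $yA$ from $yuA$. Applying $y^{-1}$, we see that every hyperplane through $u(0)$ separates $A$ from $uA$. This says that $J\subset D_R(u)$.
\end{proof}

\begin{prop}
\label{prop:reduce}
If $g(P_{y,w})>2\Lambda$, then there are dominant $\lambda,\nu\in Q^\vee$ with
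\[
g(P_{n_\nu,n_\lambda})\geq g(P_{y,w})-2\Lambda .
\]
\end{prop}

\begin{proof}
Take $u$ as in Lemma~\ref{lem:alcove}, and write $u=t_1\cdots t_m\,w_0(J)$ with $t_j\in S$ and lengths adding. Since $\ell(yu)=\ell(y)+\ell(u)$, each $yt_1\cdots t_{j-1}$ lies in $W^{\{t_j\}}$, and $yt_1\cdots t_m$ lies in $W^J$. We may therefore apply Lemma~\ref{lem:transfer} successively with $K=\{t_1\},\ldots,\{t_m\},J$. The total loss is $\ell(u)\leq\Lambda$. We obtain $y',w'$ with $J\subset D_R(w')$ and $g(P_{y',w'})\geq g(P_{y,w})-\Lambda$.

Now repeat the procedure for the pair $((y')^{-1},(w')^{-1})$. Lemma~\ref{lem:transfer} preserves left descents, so we obtain $y'',w''$ with $J\subset D_L(w'')\cap D_R(w'')$ and $g(P_{y'',w''})\geq g(P_{y,w})-2\Lambda$. Then $w''=n_\lambda$ for some $\lambda$. By Proposition~\ref{prop:basic}(2) we have $P_{y'',w''}=P_{n_\nu,n_\lambda}$, where $n_\nu$ is the longest element of $W_Jy''W_J$.
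\end{proof}

\subsection{Gaps in the affine Grassmannian}

\begin{prop}
\label{prop:spherical}
For all dominant $\lambda,\nu\in Q^\vee$, we have
\[
g(P_{n_\nu,n_\lambda})\leq D\coloneqq(r\kappa+1)(\kappa-1).
\]
\end{prop}

\begin{proof}
Let $U_0$ be the weight zero subalgebra of the enveloping algebra $U(\mathfrak g)$. If $v\in V_\lambda(\nu)$ is nonzero, then $U(\mathfrak g)v=V_\lambda$, and so $U_0v=V_\lambda(\nu)$. Thus $U_0$ acts irreducibly on $V_\lambda(\nu)$.

By the Poincar\'e--Birkhoff--Witt theorem, $U_0$ is generated by the Cartan subalgebra, which acts on $V_\lambda(\nu)$ by scalars, together with the products of root vectors
\[
X=E_{\beta_1}\cdots E_{\beta_m}
\]
for which $\beta_1+\cdots+\beta_m=0$ and no proper nonempty subsum vanishes.

We claim that $m\leq r\kappa+1$. If a partial sum $\sigma$ is a root, then the remaining $\beta_j$ add up to $-\sigma$. One of them has negative inner product with $\sigma$, and adding it to $\sigma$ gives a root or zero. So the $\beta_j$ can be ordered in such a way that the first $m-1$ partial sums are roots. These partial sums are distinct, since no proper subsum vanishes. There are $r\kappa$ roots, and the claim follows.

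The operator $\ad E$ raises height by one, so $(\ad E)^jE_\beta=0$ for $j>\kappa-1-\hgt\beta$. The heights of the $\beta_j$ sum to zero. By the Leibniz rule, $(\ad E)^jX=0$ for $j>m(\kappa-1)$, and hence for $j>D$. For $v\in F_p$ we get
\[
E^{p+D+1}Xv=\sum_{j=0}^{D}\binom{p+D+1}{j}\bigl((\ad E)^jX\bigr)\,E^{p+D+1-j}v=0 .
\]
That is, $XF_p\subset F_{p+D}$.

If $F_p=F_{p+D}$, then $F_p$ is a $U_0$-submodule, so it is either $0$ or $V_\lambda(\nu)$. Consecutive jumps of the filtration are therefore at most $D$ apart, and the proposition follows from Theorem~\ref{thm:brylinski}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
By Propositions~\ref{prop:reduce} and~\ref{prop:spherical}, every pair $y\leq w$ satisfies
\[
g(P_{y,w})\leq2\Lambda+D=r\kappa(2\kappa-1)+(r\kappa+1)(\kappa-1)\leq3r\kappa^2. \qedhere
\]
\end{proof}

\end{document}
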